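\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\id}{\mathbf{id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Prescribing the velocity of an obstacle]{Prescribing and optimizing the velocity of a self-equilibrated obstacle in a viscous flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free rigid obstacle is carried by a steady viscous flow driven from the wall of a box. Francfort, Giacomini and Weady proved that its velocity can be optimized with respect to its shape, in two dimensions and at small Reynolds number. We show that, unless the normal boundary velocity is that of a rigid motion, smooth obstacles attain every angular velocity in dimension two and every rigid velocity in higher dimensions. This holds for Stokes flows in any dimension, and for Navier-Stokes flows in dimensions two and three at any Reynolds number. Smooth optimal shapes follow when the design region is large enough, while in three dimensions optimal shapes may otherwise fail to exist. We also extend the planar theorem to large data and disprove the conjecture of those authors on simple shear.

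\vskip.3cm
\noindent{\it Mathematics subject classification 2020}: 49Q10, 74F10, 76D05, 76D07, 76D08.

\noindent{\it Keywords}: Stokes, Navier-Stokes, self-equilibration, shape optimization, lubrication.
\end{abstract}

\maketitle

\section{Introduction}

A box $D\subset\R^N$ is filled with an incompressible fluid of density $\rho$ and viscosity $\mu$, whose velocity $\psi$ is imposed on the wall. The fluid carries a neutrally buoyant rigid obstacle $E$. The velocity of the obstacle is $r(x)=\Omega(x-x_*)+b$, where $x_*$ is a fixed reference point and $\Omega$ is skew-symmetric. In the quasi-static model of Francfort, Giacomini and Weady \cite{FGW}, the flow is steady in the frame that translates with velocity $b$, so that
$$
\begin{cases}
\rho((u-b)\cdot\nabla)u-\mu\Delta u+\nabla p=0,\quad \dive u=0&\text{in }D\setminus E,\\
u=\psi&\text{on }\p D,\\
u=r&\text{on }E.
\end{cases}
$$
The pair $(\Omega,b)$ is unknown. The obstacle is \emph{self-equilibrated} if the stress $2\mu e(u)-p\,\id-\rho(u-b)\otimes(u-b)$ has zero resultant and torque on $\p E$, or equivalently on $\p D$. For $\rho=0$ this is the Stokes mobility problem, which goes back to \cite{Galdi99} for regular obstacles.

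Given an open design region $D'\subset\subset D$, the paper \cite{FGW} optimizes a function $f(\Omega,b)$ over the classes
\begin{align*}
\mathcal E_m&:=\{E\subset\overline{D'}\text{ compact and connected}:\ |E|\ge m\},\\
\mathcal F&:=\{E\subset\overline{D'}\text{ compact and connected}:\ E\text{ contains a segment of length }l\}.
\end{align*}
Its main results are that optimal shapes exist \emph{when $N=2$}: in both classes if $\rho=0$ \cite[Theorem 3.2, Remark 3.3]{FGW}, and in $\mathcal E_m$ if $(\rho/\mu)\|\psi\|_{H^1}$ is small \cite[Theorem 4.5]{FGW}. They rest on a planar compactness theorem of \v Sver\'ak \cite{Sv} and do not identify the optimal value. The authors ask whether an obstacle with $\Omega=0$ exists for every linear datum $\psi=Ax+a$; their only example is a needle in the simple shear $\psi=(x_2,0)$. For that shear they conjecture that the angular velocity $\omega$ is never positive on $\mathcal F$, and that the vertical needle, for which $\omega=-1$, maximizes $|\omega|$.

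Among related works, three-dimensional bodies that do not tumble in an unbounded shear were found by asymptotic and numerical methods in \cite{Br,SKS}. Drag-minimizing Stokes profiles are obtained beyond dimension two in \cite{BCGN}, under slip conditions and with a control on the surface area.

\medskip

Our main result, Theorem \ref{thm.main}, determines which velocities can be attained. Suppose that the data are smooth and that $\psi\cdot\nu$ is not the normal trace of a rigid motion. Then \emph{every} pair $(\Omega,b)$ if $N\ge3$, and \emph{every} $\omega$ if $N=2$, is attained by a smooth obstacle diffeomorphic to $\overline D$. The Reynolds number is arbitrary for $N=2,3$, and the dimension is arbitrary for $\rho=0$. This gives smooth optimal shapes and the optimal value once $D'$ is large enough (Theorem \ref{thm.opt}). It also answers the question on linear data in balls and in all smooth planar boxes except non-circular ellipses (Remark \ref{rem.lin}).

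The obstacles almost touch the wall along a hypersurface of $\p D$. This traps fluid in chambers, and incompressibility then dictates the velocity, up to the rotations that preserve $D$. Those rotations are controlled by an asymmetry of the gap. The explicit fields that we use in the gap come from lubrication theory; see \cite{H,GH} for their rigorous use. That near contact at one point ties the velocity of a free particle to the boundary datum was shown in \cite{LXZ}.

Three further results concern a fixed design region. Theorem \ref{thm.2d} removes the volume constraint from the planar Navier-Stokes theorem, an issue raised in \cite[Remark 4.6]{FGW}. It requires smallness only of the non-rigid part of $\psi\cdot\nu$, and none at all if $f$ is coercive in $b$ and some competitor exists. Theorem \ref{thm.shear} disproves both parts of the conjecture in a disk, however far $D'$ is from the wall. Theorem \ref{thm.3d} shows that \cite[Theorem 3.2]{FGW} is false as it stands in three dimensions, so that some condition on $D'$ is needed there.

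\medskip

Some questions remain open. The region $D'$ of Theorem \ref{thm.3d} is irregular, and we do not know whether optimal shapes exist for every smooth $D'\subset\R^3$. For large $\psi\cdot\nu$ we prove neither that every obstacle carries a self-equilibrated Navier-Stokes flow nor that such a flow is unique; optimization is over pairs made of an obstacle and a flow. Finally, our proofs use the wall and do not decide the conjecture in the whole plane.

\medskip

As for notation, $\Gamma:=\p D$ has outer normal $\nu$, $\|\cdot\|_q$ is the norm of $L^q(D)$, $e(u)$ is the symmetrized gradient, and a dot denotes the Euclidean or Frobenius product. The space of rigid fields $r=\Omega(x-x_*)+b$ is $\cR$, endowed with any scalar product. If $N=2$, then $\Omega x=\omega(-x_2,x_1)$ and $\nabla^\perp:=(\p_2,-\p_1)$. Capacity means $2$-capacity, and q.e.\ means outside a set of zero capacity.

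\section{The generalized setting}\label{sec.set}

Throughout, $D$ is a bounded Lipschitz domain with connected boundary and $\psi\in H^1(D;\R^N)$ is divergence free. We take $\rho\ge0$ if $N=2,3$ and $\rho=0$ if $N\ge4$. Let $V$ be the space of divergence free fields of $H^1_0(D;\R^N)$, with norm $\|\nabla v\|_2$.

An \emph{obstacle} is a compact set $E\subset D$ of positive capacity. We denote by $V^0_E$ the closure in $V$ of the divergence free fields of $C_c^\infty(D\setminus E;\R^N)$. Given a compact subset of $D$ containing the obstacles under consideration, we fix a divergence free $\psi_0$ with trace $\psi$ that vanishes near that set, and a linear map $\cR\ni r\mapsto\hat r\in V$ with $\hat r=r$ near that set (see \cite[Remark 2.5]{FGW}). Put
$$
V_E:=V_E^0\oplus\{\hat r:r\in\cR\}.
$$
The sum is direct because the zero set of a nonzero rigid field has zero capacity. Thus each $u$ in $V_E$ or in $\psi_0+V_E$ has a well-defined velocity $r(u)\in\cR$ on $E$.

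A \emph{self-equilibrated flow} for $E$ is a field $u\in\psi_0+V_E$ such that, with $b=r(u)(x_*)$,
\begin{equation}\label{eq.weak}
\mu\int_D\nabla u\cdot\nabla\ph\,dx=\rho\int_D(u-b)\otimes(u-b)\cdot\nabla\ph\,dx
\end{equation}
for all $\ph\in V_E$. This is the formulation of \cite[Lemma 4.1]{FGW}, whose unknown is $u-b$. If $\rho=0$, there is exactly one such flow $u_E$, the minimizer of $\|\nabla u\|_2$ on $\psi_0+V_E$, and we write $r_E$, $\Omega_E$, $\omega_E$, $b_E$ for its velocity. For a family $\mathcal G$ of obstacles, we set
$$
\mathcal A(\mathcal G):=\{r(u):u\text{ is a self-equilibrated flow for some }E\in\mathcal G\}.
$$
The shape optimization problem is that of optimizing $f$ over $\mathcal A(\mathcal G)$.

We will use Hardy's inequality $\|v/\dist(\cdot,\Gamma)\|_2\le C\|\nabla v\|_2$ for $v\in H^1_0(D)$, and Bogovski's theorem in the following form \cite[Theorem III.3.1, Section III.4]{Galdi}.

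\begin{itemize}
\item[(B)] If $O$ is a connected finite union of bounded Lipschitz domains, the divergence has a bounded right inverse $\mathcal B_O$ from the zero-mean functions of $L^2(O)$ to $H^1_0(O;\R^N)$. Moreover, every divergence free field of $H^1_0(O;\R^N)$ is a limit of divergence free fields of $C_c^\infty(O;\R^N)$.
\end{itemize}

\begin{lemma}\label{lem.energy}
Let $W=r_0+L$ with $r_0\in\cR$ and $L\in H^1(D;\R^N)$ divergence free. Let $v\in V$ and $b\in\R^N$. If $u=W+v$ satisfies \eqref{eq.weak} for $\ph=v$, then
\begin{equation}\label{eq.energy}
\mu\|\nabla v\|_2^2=\int_D\big\{-\mu\nabla L\cdot\nabla v+\rho\,((v-b)\cdot\nabla)v\cdot L+\rho\,(W\cdot\nabla)v\cdot W\big\}\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\int_D\nabla r_0\cdot\nabla v=0$ and $\int_D((u-b)\cdot\nabla)v\cdot(v-b)=0$. It also gives $\int_D((v-b)\cdot\nabla)v\cdot r_0=-\int_D\nabla r_0\,(v-b)\cdot v$. This last integral vanishes because $\nabla r_0$ is constant and skew-symmetric and $\int_Dv=0$. The remaining terms are those of \eqref{eq.energy}.
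\end{proof}

\section{Optimization in two dimensions for large data}\label{sec.2d}

In this section $N=2$, and $\mathcal G$ is a nonempty family of connected compact subsets of $\overline{D'}$ that is closed for the Hausdorff distance and contains no singleton. Such a family is compact and its members are obstacles. Both $\mathcal E_m$ and $\mathcal F$ are examples.

\v Sver\'ak's theorem \cite{Sv}, as used in \cite[Theorem 3.1]{FGW}, states that if connected compact sets $E_n$ converge to $E\subset D$, then weak limits of sequences $v_n\in V^0_{E_n}$ belong to $V^0_E$.

\begin{lemma}\label{lem.stab}
There is $C$ such that $|r(v)|\le C\|\nabla v\|_2$ for all $E\in\mathcal G$ and $v\in V_E$. If $E_n\to E$ in $\mathcal G$ and $V_{E_n}\ni v_n\rightharpoonup v$, then $v\in V_E$ and $r(v_n)\to r(v)$.
\end{lemma}

\begin{proof}
If the bound fails, there are $E_n\to E$ in $\mathcal G$ and $v_n\in V_{E_n}$ with $v_n\to0$ and $r_n:=r(v_n)\to r\ne0$. \v Sver\'ak's theorem applied to $\hat r_n-v_n$ gives $\hat r\in V^0_E$, which is impossible. In the second statement $r(v_n)$ is therefore bounded, and any limit point $r$ satisfies $v-\hat r\in V_E^0$ by the same theorem.
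\end{proof}

\begin{theorem}[\bf Planar optimization]\label{thm.2d}
\
\begin{itemize}
\item[(i)] For all $\rho\ge0$ and $M>0$, the set $\mathcal A(\mathcal G)\cap\{|b|\le M\}$ is compact. Hence, if $\mathcal A(\mathcal G)\neq\emptyset$, every lower semicontinuous $f$ with $\inf_\omega f(\omega,b)\to+\infty$ as $|b|\to\infty$ has a minimum on $\mathcal A(\mathcal G)$.
\item[(ii)] There is $c>0$, depending only on $D,D',\mathcal G,x_*$, such that if
\begin{equation}\label{eq.small}
\frac\rho\mu\,\min_{r\in\cR}\|(\psi-r)\cdot\nu\|_{L^2(\Gamma)}\le c,
\end{equation}
then every $E\in\mathcal G$ has a self-equilibrated flow and $\mathcal A(\mathcal G)$ is compact. Hence every lower (upper) semicontinuous $f$ has a minimum (maximum) on it.
\end{itemize}
\end{theorem}

\begin{proof}
{\bf Step 1: Closedness.} Let $u_n$ be self-equilibrated for $E_n\in\mathcal G$ and bounded in $H^1$. Along a subsequence, $E_n\to E$ and $u_n\to u$ weakly in $H^1$ and strongly in $L^4$. By Lemma \ref{lem.stab}, $u\in\psi_0+V_E$ and $r(u_n)\to r(u)$. A field $\ph\in V$ that is rigid near $E$ lies in $V_{E_n}$ for large $n$, and such fields are dense in $V_E$. So $u$ satisfies \eqref{eq.weak}. It remains to bound the flows.

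\step{Step 2: Proof of (i).} Hopf's construction \cite[Chapter IV, Lemma 2.3]{GR} provides a divergence free $L$ with trace $\psi$, supported as close to $\Gamma$ as we wish, such that
\begin{equation}\label{eq.hopf}
\rho\Big|\int_D(v\cdot\nabla)v\cdot L\,dx\Big|\le\frac\mu2\|\nabla v\|_2^2\qquad\text{for all }v\in V.
\end{equation}
For a self-equilibrated flow $u=L+v$, identity \eqref{eq.energy} with $r_0=0$ gives $\|\nabla v\|_2\le C(1+|b|)$, uniformly in $E$.

\step{Step 3: Proof of (ii).} Let $r_0$ achieve the minimum in \eqref{eq.small} and put $g:=(\psi-r_0)\cdot\nu$. Write $\psi-r_0=\nabla^\perp\Phi$ with $\Phi\in H^2(D)$ of zero mean on $\Gamma$. The tangential derivative of $\Phi$ is $g$, and $H^1(\Gamma)$ embeds in the trace space $W^{3/4,4}(\Gamma)$. Hence there is $\Phi_1$ with the same trace as $\Phi$ and $\|\Phi_1\|_{W^{1,4}(D)}\le C\|g\|_{L^2(\Gamma)}$.

Let $\eta$ be a cut-off equal to $1$ near $\Gamma$ and to $0$ near $\overline{D'}$. For any $\delta>0$, approximate $\eta(\Phi-\Phi_1)$ within $\delta$ in $W^{1,4}$ by $\Phi_2\in C_c^\infty(D\setminus\overline{D'})$. Then $L:=\nabla^\perp(\eta\Phi-\Phi_2)$ has trace $\psi-r_0$, vanishes near $\overline{D'}$, and satisfies $\|L\|_4\le C\|g\|_{L^2(\Gamma)}+\delta$.

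If $u=r_0+L+v$ is self-equilibrated, Lemma \ref{lem.stab} gives $\|v-b\|_4\le C(\|\nabla v\|_2+|r_0|)$. For $c$ and $\delta$ small, the part of the right hand side of \eqref{eq.energy} that is quadratic in $\|\nabla v\|_2$ is thus absorbed on the left. So $v$ is bounded uniformly in $E$. The bound is unchanged if $\rho$ is replaced by $\lambda\rho$ with $\lambda\in[0,1]$. Since the right hand side of \eqref{eq.weak} depends compactly on $u$, the Leray-Schauder theorem provides a flow for each $E$.
\end{proof}

\section{Optimization in any dimension}\label{sec.main}

In this section $D$ and $\psi$ are of class $C^\infty$, and we assume that
\begin{equation}\label{eq.H}
\text{there is no $r\in\cR$ with }\psi\cdot\nu=r\cdot\nu\text{ on }\Gamma.
\end{equation}
In the plane, the excluded data satisfy \eqref{eq.small} for every $\rho$. For a small smooth function $h>0$ on $\Gamma$, set
$$
E_h:=\overline D\setminus\{y-s\nu(y):y\in\Gamma,\ 0\le s<h(y)\}.
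$$
This obstacle is diffeomorphic to $\overline D$. It is strictly convex if $\Gamma$ has positive principal curvatures and $\|h\|_{C^2}$ is small.

\begin{theorem}[\bf Realization]\label{thm.main}
Assume \eqref{eq.H}. Let $\rho\ge0$ be arbitrary if $N=2,3$, and let $\rho=0$ if $N\ge4$.
\begin{itemize}
\item[(i)] If $N\ge3$, then for every $r_*\in\cR$ there is a smooth $h>0$, arbitrarily small in $C^2(\Gamma)$, such that $E_h$ has a self-equilibrated flow with velocity $r_*$.
\item[(ii)] If $N=2$, then for every $\omega\in\R$ the same holds for some $r_*$ of angular velocity $\omega$.
\end{itemize}
\end{theorem}

The theorem follows from Lemmas \ref{lem.seal3} and \ref{lem.seal2} and Proposition \ref{prop.main} below.

\subsection{Seals}

Let $\cR_0:=\{z\in\cR:z\cdot\nu=0\text{ on }\Gamma\}$, and let $\cR_1$ be a complement of $\cR_0$ in $\cR$. Let $\gamma$ be a smooth closed hypersurface of $\Gamma$ with a unit conormal field $n$; for $N=2$ this is a finite set. We call the components $\Sigma_j$ of $\Gamma\setminus\gamma$ its \emph{cells}. We say that $\gamma$ is a \emph{seal} for $r_*\in\cR$ if, with $g:=(\psi-r_*)\cdot\nu$,
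\begin{itemize}
\item[(S1)] $\int_{\Sigma_j}g=0$ for each $j$, and $g$ vanishes identically on no component of $\gamma$;
\item[(S2)] the only $z\in\cR_1$ with $\int_{\Sigma_j}z\cdot\nu=0$ for all $j$ is $z=0$;
\item[(S3)] the only $z\in\cR_0$ with $g\,z\cdot n\equiv0$ on $\gamma$ is $z=0$.
\end{itemize}

\begin{lemma}\label{lem.seal3}
If $N\ge3$, every $r_*\in\cR$ has a seal.
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_d$ be a basis of $\cR_1$, and let $e_0,\dots,e_d$ be the canonical basis of $\R^{d+1}$. The components of $F:=(g,z_1\cdot\nu,\dots,z_d\cdot\nu)$ have zero mean on $\Gamma$ and are independent by \eqref{eq.H}. So every nontrivial combination of them changes sign. Consequently the values of $F$ generate $\R^{d+1}$ as a convex cone, even after finitely many points are removed from $\Gamma$. We can thus choose disjoint finite sets $Y_1,\dots,Y_d$, each meeting $\{g\ne0\}$, and weights $c_y>0$ with $\sum_{y\in Y_j}c_yF(y)=e_j$.

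A nonzero rigid field does not vanish on an open subset of $\Gamma$. Hence there are finitely many further points $y_i\in\{g\ne0\}$ and unit tangent vectors $n_i$ such that no nonzero $z\in\cR_0$ satisfies $z(y_i)\cdot n_i=0$ for all $i$.

For small $\tau>0$, let the $j$-th group of balls consist of the geodesic balls of area $\tau c_y$ centered at the points $y\in Y_j$. Add to the first group balls of area $o(\tau)$ whose boundaries pass through the $y_i$ with conormal $n_i$. Since $\dim\Gamma\ge2$, removing disjoint closed discs does not disconnect $\Gamma$. We can therefore join the balls of each group in a chain, by disjoint thin tubes of area $o(\tau)$ that avoid the $y_i$. After smoothing we obtain disjoint discs $\Sigma_1,\dots,\Sigma_d$ with
$$
\int_{\Sigma_j}F=\tau e_j+o(\tau).
$$
Each $\Sigma_j$ contains a ball of area comparable to $\tau$ on which $|g|$ is bounded below. Pushing part of the boundary of that ball in or out by an area $o(\tau)$, we make $\int_{\Sigma_j}g$ vanish. Then $g$ has zero mean on the connected remainder of $\Gamma$ as well. For small $\tau$, the set $\gamma:=\bigcup_j\p\Sigma_j$ is a seal.
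\end{proof}

\begin{lemma}\label{lem.seal2}
If $N=2$ and $\omega\in\R$, some $r_*$ of angular velocity $\omega$ has a seal.
\end{lemma}

\begin{proof}
Write $\psi=\nabla^\perp\Phi$, and put $q:=|x|^2/2$ and $G:=\Phi+\omega q$. The rigid fields of angular velocity $\omega$ are $r_*=\nabla^\perp(\ell-\omega q)$ with $\ell$ affine, and then $g=(G-\ell)'$, the derivative along $\Gamma$. Any nonempty finite set of simple zeros of $G-\ell$ on $\Gamma$ therefore satisfies (S1). By \eqref{eq.H}, the functions $1,x_1,x_2,G$ span a four-dimensional space $\mathcal Y$ on $\Gamma$.

\step{Step 1: The circle.} Choose four points at which $\mathcal Y$ interpolates arbitrary values, and an element of $\mathcal Y$ whose signs alternate at those points. By Sard's theorem, a small perturbation of it is a multiple of some $G-\ell$ with only simple zeros. If $\Gamma$ is a circle, three of those zeros form a seal. Indeed (S3) is clear. For (S2), the stream function of a rigid field is affine on $\Gamma$, so it is constant there if it takes the same value at three points.

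\medskip
Now let $\Gamma$ not be a circle. Then $\cR_0=\{0\}$ and, by \eqref{eq.H}, $q\notin\mathcal Y$. Four simple zeros of some $G-\ell$ that lie on no line or circle form a seal. We assume that there are no such zeros, and reach a contradiction by proving that $q\in\mathcal Y$.

\step{Step 2: A local statement.} Suppose that $G-\ell_0$ has only simple zeros, and that three of them, $P_1,P_2,P_3$, are not collinear. We claim that $q$ agrees with one element of $\mathcal Y$ near these three points.

The number of zeros is even, so there is a fourth one, $P_4$. For $\ell$ near $\ell_0$, the zeros $P_i(\ell)$ depend smoothly on $\ell$ and lie on a circle. Thus $q=\Lambda(\ell)$ at the four points $P_i(\ell)$, where the affine function $\Lambda(\ell)$ depends smoothly on $\ell$. Differentiating this relation and $(G-\ell)(P_i(\ell))=0$ in a direction $\dot\ell$ gives
$$
(d\Lambda[\dot\ell])(P_i)=\frac{(q-\Lambda)'(P_i)}{(G-\ell)'(P_i)}\,\dot\ell(P_i),\qquad i=1,\dots,4.
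$$
So the four evaluations at the $P_i$ are eigenvectors of the transpose of $d\Lambda$. They lie in a three-dimensional space and any three are independent. Hence $d\Lambda=\alpha\,\id$, and $\alpha$ is constant by the symmetry of second derivatives. It follows that $\Lambda(\ell)=\alpha\ell+\ell_1$, and that $q=\alpha G+\ell_1$ at the points $P_i(\ell)$. These points sweep neighborhoods of the $P_i$, which proves the claim.

\step{Step 3: Conclusion.} The closed space curve $c:=(x_1,x_2,G)$ is not planar. It has two skew tangent lines. Otherwise, two distinct tangents would span a plane $\Pi$ and meet at a point $O$, possibly at infinity, and every tangent not contained in $\Pi$ would pass through $O$. Each arc of $c\setminus\Pi$ would then be straight with both ends in $\Pi$, which is absurd. Moreover, every tangent is a limit of tangents at points of nonzero curvature. So there are arcs $I_1,I_2\subset\Gamma$ on which $c$ has nonzero curvature, and such that tangents over $I_1$ are skew to tangents over $I_2$.

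Let $P\in\Gamma$. Choose $P_i\in I_i$ so that the lines $c(P)c(P_1)$ and $c(P)c(P_2)$ are distinct and are not tangent to $c$ at these points. The plane they span is transverse to $c$ at one of the $P_i$, say $P_2$. After a slight rotation about $c(P)c(P_1)$, it is transverse at $P$, at $P_1$, and at a point of $I_2$. A further small perturbation makes it the graph of an affine function, everywhere transverse to $c$. By Step 2, some $Y\in\mathcal Y$ equals $q$ near a point of $I_1$, near a point of $I_2$, and near a point as close to $P$ as we wish.

After one application of this fact, we shrink $I_1$ and $I_2$ so that $q=Y_*\in\mathcal Y$ on both. In every later application $Y=Y_*$, because no plane contains two skew lines. Hence $q=Y_*$ on a dense subset of $\Gamma$, and so $q\in\mathcal Y$.
\end{proof}

\subsection{Flows near contact}

\begin{proposition}\label{prop.main}
If $r_*$ has a seal, there is a smooth $h>0$, arbitrarily small in $C^2(\Gamma)$, such that $E_h$ has a self-equilibrated flow with velocity $r_*$.
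\end{proposition}

\begin{proof}
We build obstacles that depend on a small $\eps>0$ and on parameters $(t,\zeta)\in B_1\times B_0$, where $B_i\subset\cR_i$ are small closed balls centered at $0$. If $\cR_0=\{0\}$, the parameter $\zeta$ is omitted. All constants are independent of $\eps,t,\zeta$.

\step{Step 1: The obstacles.} Put $g_t:=(\psi-r_*-t)\cdot\nu$. Moving one component of $\gamma$ with velocity $gn$ changes the integrals of $g$ over the two adjacent cells at opposite rates, which are nonzero by (S1). Since $\Gamma$ is connected, these motions generate all variations of $(\int_{\Sigma_j}g)_j$ with zero sum. The implicit function theorem gives a smooth family $\gamma_t$, with $\gamma_0=\gamma$, such that $g_t$ has zero mean on each cell of $\gamma_t$. For $B_1$ small, (S2) and (S3) hold for $\gamma_t$ and $g_t$, uniformly in $t$.

Near $\gamma_t$ we use coordinates $(y',k)$ on $\Gamma$, where $y'\in\gamma_t$ and $k\in(-2k_0,2k_0)$ is the signed distance to $\gamma_t$. We set $n:=\nabla_\Gamma k$ and $\bar g:=g_t(y')$. There is a tangent field $Q$ on $\Gamma$, bounded in $C^2$, with
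\begin{equation}\label{eq.Q}
\dive_\Gamma Q=g_t\ \text{ on }\Gamma,\qquad Q=\bar g\,k\,n+O(k^2)\ \text{ near }\gamma_t.
\end{equation}
To obtain it, solve the equation near $\gamma_t$ by integrating in $k$ from $0$, and cut off. The error is compactly supported in the cells and has zero mean on each of them. It is therefore the divergence of a smooth field compactly supported in the cells.

Fix $\beta\in C_c^\infty(-1,1)$ with $\int\sigma\beta\,d\sigma=0$ and $\int\sigma^3\beta\,d\sigma=3/2$. For small $a\in\R$ let
$$
H(a,\sigma):=\big[(1+\sigma^2)^{-3}+a\beta(\sigma)\big]^{-1/3}.
$$
Then
\begin{equation}\label{eq.mom}
\int_\R\sigma H^{-3}\,d\sigma=0,\qquad\Theta(a):=\int_\R\sigma H^{-2}\,d\sigma=a+O(a^2).
\end{equation}
On $\gamma_t$ we take $a(y'):=\bar g\,\zeta\cdot n$. If $B_0$ is small, (S3) and \eqref{eq.mom} give
\begin{equation}\label{eq.coer}
\int_{\gamma_t}a\,\Theta(a)\ge c|\zeta|^2.
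\end{equation}

Let $d_t$ be a fixed smooth function of $k$ that equals $k^2$ for $|k|\le k_0$, is positive for $k\neq0$, and is extended by a constant to the rest of $\Gamma$. Set $w:=(\eps+d_t)^{1/2}$. For a small $\kappa>0$ to be chosen, and for $\sqrt\eps<k_0$, define
$$
h:=\kappa\eps\,H\big(a(y'),k/\sqrt\eps\big)\ \text{ if }|k|\le k_0,\qquad h:=\kappa w^2\ \text{ elsewhere}.
$$
The two expressions agree for $\sqrt\eps\le|k|\le k_0$. So $h$ is smooth, and
\begin{equation}\label{eq.h}
h\ge\kappa w^2/C,\qquad|\nabla_\Gamma^jh|\le C\kappa w^{2-j}\quad(j=0,1,2).
\end{equation}
In particular $\|h\|_{C^2}\le C\kappa$. Let $E:=E_h$. By (B), $V_E$ consists of all fields of $V$ that are rigid on $E$.

\step{Step 2: An approximate flow.} Near $\Gamma$ write $x=y-s\nu(y)$, so that $dx=J\,dy\,ds$ with $J=1+O(s)$. Functions on $\Gamma$ are extended independently of $s$, and $\xi:=s/h\in[0,1]$ in the gap $D\setminus E$. If $P(y,s)$ is tangent to $\Gamma$ at $y$, the field
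$$
\mathcal U[P]:=J^{-1}\big\{(\id-s\nabla_\Gamma\nu)\,\p_sP+(\dive_\Gamma P)\,\nu\big\}
$$
is divergence free, since it is the Piola transform of $(\p_sP,-\dive_\Gamma P)$.

Let $\theta_0(\xi):=1-3\xi^2+2\xi^3$. Given $\delta\in(0,k_0)$, let $\theta_1:[0,1]\to[0,1]$ be a Hopf cut-off: it is smooth, equals $1$ near $0$ and $0$ near $1$, and satisfies $|\xi\theta_1'|\le\delta$. Let $\eta(k)\in[0,1]$ be a cut-off equal to $1$ for $|k|\le\delta/2$ and supported in $\{|k|<\delta\}$. Put $\theta:=\eta\theta_0+(1-\eta)\theta_1$. Denoting by $\psi_\tau$ the tangential part of $\psi-r_*-t$ on $\Gamma$, define
$$
P:=\theta(y,\xi)\,(Q+s\psi_\tau),\qquad L:=\mathcal U[P]\ \text{ in }D\setminus E,\qquad L:=0\ \text{ in }E.
$$
We have $\theta=1$ and $\p_\xi\theta=0$ at $\xi=0$, while $\theta=\p_\xi\theta=0$ at $\xi=1$. So $L\in H^1$ is divergence free, and $W:=r_*+t+L$ has trace $\psi$.

By \eqref{eq.Q} and \eqref{eq.h}, $|Q|+s\le Cw$ and $|\nabla_\Gamma h|/h\le C/w$. Hence
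$$
s|L|\le C|\xi\,\p_\xi\theta|\,|Q|+C_\delta s\le C\delta+C_\delta\kappa,
$$
with constants independent of $\kappa$. By Hardy's inequality, $L$ satisfies \eqref{eq.hopf} if we choose first $\delta$ and then $\kappa$ small. We fix them, with $\kappa$ as small as we wish, and allow constants to depend on them from now on.

In the gap, $|\p_s^i\nabla_\Gamma^jP|\le Cw^{1-2i-j}$ for $i+j\le2$. Since $\nabla s=-\nu$, this gives $\nabla L=-\p_s^2P\otimes\nu+O(w^{-2})$. Using \eqref{eq.Q}, and the fact that $w$ is bounded below where $\eta\ne1$, we get
\begin{equation}\label{eq.L}
|L|\le\frac Cw,\qquad\nabla L=S+O(w^{-2}),\qquad S:=-\eta\,\theta_0''(\xi)\,\frac{\bar gk}{h^2}\,n\otimes\nu .
\end{equation}
We also record that
\begin{equation}\label{eq.w}
\int_{D\setminus E}w^{-4}\,dx\le C\int_\Gamma w^{-2}\le C\eps^{-1/2},\qquad\int_\Gamma w^{-4}\le C\eps^{-3/2}.
\end{equation}

\step{Step 3: Estimates on test fields.} Let $V_E^1:=\{\ph\in V_E:r(\ph)\in\cR_1\}$. We claim that, for small $\eps$ and all $\ph\in V_E^1$,
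\begin{equation}\label{eq.test}
|r(\ph)|\le C\eps^{5/4}\|\nabla\ph\|_2,\qquad\Big|\int_D\nabla L\cdot\nabla\ph\,dx\Big|\le C\eps^{-1/4}\|\nabla\ph\|_2.
\end{equation}

Put $z:=r(\ph)$. For a cell $\Sigma$ of $\gamma_t$, let $\chi:=\min\{1,\eps^{-1/2}\dist_\Gamma(\cdot,\Gamma\setminus\Sigma)\}$. The divergence free field $z-\ph$ vanishes on $E$ and equals $z$ on $\Gamma$, so
$$
\int_\Gamma\chi\,z\cdot\nu=\int_{D\setminus E}(z-\ph)\cdot\nabla\chi\,dx.
$$
The last integrand is supported in a set of volume $O(\eps^{3/2})$ on which $s\le C\eps$. By Hardy's inequality,
$$
\Big|\int_\Sigma z\cdot\nu\Big|\le C\eps^{1/2}|z|+C\eps^{-1/2}\,\eps^{3/4}\,\eps\,\|\nabla\ph\|_2.
$$
The first estimate now follows from (S2).

For the second, we introduce the lubrication pressure
$$
p:=\frac{12\,\eta\,\bar g}{\kappa^3\eps^2}\int_{-\infty}^{k/\sqrt\eps}\sigma H(a,\sigma)^{-3}\,d\sigma.
$$
By the first identity in \eqref{eq.mom}, the integral equals $-\frac14(1+k^2/\eps)^{-2}$ when $|k|\ge\sqrt\eps$, on both sides of $\gamma_t$. Hence $|p|+|\nabla_{y'}p|\le Cw^{-4}$, and $\nabla p=12\eta\bar gkh^{-3}n+O(w^{-4})$. As $\theta_0'''=12$, we also have $\dive S=12\eta\bar gkh^{-3}n+O(w^{-3})$. Therefore
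$$
|S-p\,\id|+|\dive(S-p\,\id)|\le Cw^{-4}.
$$
We use \eqref{eq.L} and $\dive\ph=0$ to replace $\nabla L$ by $S-p\,\id$, and integrate by parts in the gap. This gives
$$
\Big|\int_D\nabla L\cdot\nabla\ph\,dx\Big|\le C\int_{D\setminus E}w^{-2}\Big(|\nabla\ph|+\frac{|\ph|}s\Big)dx+C|z|\int_\Gamma w^{-4}.
$$
We conclude by Hardy's inequality, \eqref{eq.w} and the first estimate.

\step{Step 4: Partially equilibrated flows.} Let $b_*:=r_*(x_*)$. For $\lambda\in[0,1]$, write
$$
\mathcal N_\lambda(u,U;\ph):=\int_D\big\{\mu\nabla u-\lambda\rho\,(U-b_*)\otimes(U-b_*)\big\}\cdot\nabla\ph\,dx.
$$
Consider the problem
\begin{equation}\label{eq.aux}
u\in W+V_E^1,\qquad\mathcal N_\lambda(u,U;\ph)=0\quad\text{for all }\ph\in V_E^1.
\end{equation}
For $U\in L^4$ it has a unique solution. The unbalanced torque is the element $T\in\cR_0$ defined by $T\cdot z:=-\mathcal N_\lambda(u,U;\ph)$ for $z\in\cR_0$, where $\ph$ is any field of $V_E$ with $r(\ph)=z$.

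Suppose that $U=u$ or that $\lambda\rho=0$, and write $u=W+v$. By \eqref{eq.L} and \eqref{eq.w}, $\|L\|_2+\|W\|_4^2\le C\eps^{-1/4}$. Lemma \ref{lem.energy}, together with \eqref{eq.hopf} and \eqref{eq.test}, then yields
\begin{equation}\label{eq.v}
\|\nabla v\|_2\le C\eps^{-1/4},\qquad|r(u)-r_*-t|\le C\eps.
\end{equation}

To compute $T\cdot\zeta$, we take $\ph=\zeta-Z$, where $Z:=\mathcal U[\theta_0(\xi)\,s\,\zeta(y)]$ in the gap and $Z:=0$ in $E$. This field is admissible because $\zeta$ is tangent to $\Gamma$. As in Step 2,
$$
\nabla Z=-(\xi\theta_0)''\,h^{-1}\,\zeta\otimes\nu+O(w^{-1})=O(w^{-2}).
$$
Since $\nabla\zeta$ is skew-symmetric, the inertial term of $\mathcal N_\lambda$ is at most
$$
C\int_{D\setminus E}(w^{-2}+|v|^2)\,w^{-2}\,dx\le C\eps^{-1/2},
$$
by \eqref{eq.w}, \eqref{eq.v} and Hardy's inequality. Likewise $\int_D\nabla v\cdot\nabla\ph=O(\eps^{-1/2})$. The rigid part of $W$ does not contribute, and $\int_D\nabla L\cdot\nabla\zeta$ reduces to a bounded integral over $\Gamma$. It remains to evaluate $\int_D\nabla L\cdot\nabla Z$. Since $\int_0^1\theta_0''\,(\xi\theta_0)''\,d\xi=6$, relations \eqref{eq.L} and \eqref{eq.w} give
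$$
T\cdot\zeta=6\mu\int_\Gamma\eta\,\frac{\bar gk}{h^2}\,\zeta\cdot n+O(\eps^{-1/2}).
$$
Freezing $\zeta\cdot n$ and the area element at $k=0$ produces an error $O(\int_\Gamma w^{-2})$. The substitution $k=\sqrt\eps\,\sigma$ then gives
\begin{equation}\label{eq.T}
T\cdot\zeta=\frac{6\mu}{\kappa^2\eps}\int_{\gamma_t}a\,\Theta(a)+O(\eps^{-1/2}).
\end{equation}
All these estimates are uniform in $\lambda$. By \eqref{eq.coer}, \eqref{eq.v} and \eqref{eq.T}, we can fix $\eps$, and then $R$, so that whenever $U=u$ or $\lambda\rho=0$,
\begin{equation}\label{eq.sign}
\|u\|_{H^1}<R,\qquad(r(u)-r_*)\cdot t>0\ \text{ if }t\in\p B_1,\qquad T\cdot\zeta>0\ \text{ if }\zeta\in\p B_0.
\end{equation}

\step{Step 5: Conclusion.} The obstacles now lie in a fixed compact subset of $D$, and $W+V_E^1=\psi_0+\hat r_*+V_E^1$. When $(t,\zeta)$ converges, $h$ converges uniformly. A field that is rigid near the limit obstacle is then eventually admissible, and weak limits of admissible fields are rigid on the limit obstacle. Hence the solution $u$ of \eqref{eq.aux} is a weakly continuous function of $(\lambda,U,t,\zeta)$, bounded in $H^1$ on bounded sets. So $r(u)$ is continuous, and so is $T$, which can be computed with $\ph=\hat z$.

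If $\rho=0$, then \eqref{eq.sign} and Brouwer's theorem give $(t,\zeta)$ with $r(u)=r_*$ and $T=0$. If $\rho>0$, then $N\le3$ and $H^1$ embeds compactly in $L^4$. The maps
$$
\mathcal K_\lambda(U,t,\zeta):=(U-u,\ r(u)-r_*,\ T)
$$
form a homotopy of compact perturbations of the identity on the product of a large ball of $L^4$ with $B_1\times B_0$. By \eqref{eq.sign}, they have no zero on the boundary of that product. The same is true of the linear homotopy from $\mathcal K_0$ to the identity. So $\mathcal K_1$ has Leray-Schauder degree one, and it has a zero.

In both cases we obtain $u$ with $r(u)=r_*$ and $\mathcal N_1(u,u;\ph)=0$ for all $\ph\in V_E$. This is \eqref{eq.weak}.
\end{proof}

\subsection{Shape optimization}

\begin{theorem}\label{thm.opt}
Under the assumptions of Theorem \ref{thm.main}, let $0<m<|D|$. Let $f:\cR\to\overline\R$ attain its infimum; if $N=2$, suppose that $f$ depends only on $\omega$. There is a compact set $K\subset D$ such that, whenever $K\subset D'\subset\subset D$,
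$$
\min_{\mathcal A(\mathcal E_m)}f=\min_{\cR}f,
$$
and the minimum is achieved by a smooth obstacle diffeomorphic to $\overline D$. The same holds for maxima.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm.main} to a minimizer of $f$, with $h$ so small that $|E_h|\ge m$, and take $K:=E_h$.
\end{proof}

In particular, the minimum of $|\Omega|$ is $0$ for large $D'$, and so is that of $|\Omega|+|b|$ if $N\ge3$. The supremum of $|\Omega|$ tends to infinity as $D'$ exhausts $D$.

\begin{remark}\label{rem.lin}
Let $\psi=Ax+a$ with $A$ trace free. If $A$ is skew-symmetric, then $(\psi\cdot\nabla)\psi$ is a gradient, and \eqref{eq.energy} with $L=0$ shows that $u=\psi$ for every obstacle.

Suppose that $A$ is not skew-symmetric. Then \eqref{eq.H} holds if $D$ is a ball centered at $0$, because the even part $x\cdot Ax$ of $(\psi-r)\cdot x$ does not vanish identically on the sphere. It also holds if $N=2$ and $\Gamma$ is not an ellipse, because $\psi-r$ has a nonconstant quadratic stream function. In all these boxes, and at every Reynolds number, \emph{a smooth obstacle with $\Omega=0$ exists unless $A$ is a nonzero skew-symmetric matrix}, in which case no obstacle has $\Omega=0$.\hfill\P
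\end{remark}

\section{Two counterexamples}\label{sec.ex}

In this section $\rho=0$ and $D$ is the unit ball.

\subsection{Simple shear in a disk}

Theorem \ref{thm.main} already contradicts the conjecture of \cite[Section 5]{FGW}, with strictly convex obstacles close to the wall. The next result shows that closeness to the wall is not needed.

\begin{theorem}\label{thm.shear}
Let $N=2$ and $\psi=(x_2,0)$. If the open set $D'\subset\subset D$ contains a closed horizontal segment of length $l$, then $\mathcal F$ contains smooth simply connected obstacles with $\omega_E>0$ and with $\omega_E=0$. If $D'$ contains a closed vertical segment of length $l$, then $\mathcal F$ contains such obstacles with $\omega_E<-1$ and with $\omega_E=-1$.
\end{theorem}

\begin{proof}
We have $\psi=(x_2,-x_1)+(0,x_1)$, and $(0,x_1)$ is the image of $-\psi$ under the quarter turn $\mathsf R$. Hence $\omega_{\mathsf RE}=-1-\omega_E$, and it suffices to prove the first statement. Choose a needle $\ell=[\alpha,\beta]\times\{c\}\subset D'$ with $c\ne0$ and $\beta-\alpha>l$. Put $y:=x_2-c$ and $I:=(\alpha+l,\beta)$.

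\step{Step 1: Bending the needle.} For an obstacle $E$, let $\ph_E\in V_E$ represent the linear form ``angular velocity'' on $V_E$. Suppose that $v\in V$ and that $\psi-v\in\psi_0+V_E$ has zero angular velocity. Both $u_E$ and $\psi$ are orthogonal to $V_E$, so
\begin{equation}\label{eq.rec}
\omega_E=\int_D\nabla\ph_E\cdot\nabla(u_E-\psi+v)\,dx=\int_D\nabla\ph_E\cdot\nabla v\,dx.
\end{equation}
Given $h\in C_c^\infty(I)$, let $\Psi_\tau(x):=(x_1,x_2+\tau h(x_1))$ and $\ell_\tau:=\Psi_\tau(\ell)$. With a cut-off $\eta(y)$ of small support, equal to $1$ near $0$, take
$$
v:=\nabla^\perp\big(\eta(y)(\tau hy-\tau^2h^2/2)\big).
$$
Near $\ell_\tau$ we have $\psi-v=(c,0)+\frac12\nabla^\perp(y-\tau h)^2$. The last stream function vanishes to second order on a smooth curve containing $\ell_\tau$, so it is locally an $H^2$-limit of functions vanishing near $\ell_\tau$. Thus \eqref{eq.rec} applies to $E=\ell_\tau$.

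By Lemma \ref{lem.stab}, and as in Step 1 of the proof of Theorem \ref{thm.2d}, $\ph_{\ell_\tau}\rightharpoonup\ph_\ell$ as $\tau\to0$. Write $\ph_\ell=\nabla^\perp\chi$ with $0\ne\chi\in H^2_0(D)$. The distribution $\Delta^2\chi\in H^{-2}$ is supported on $\ell$. It therefore has the form $T_0\otimes\delta(y)+T_1\otimes\delta'(y)$, where $T_0,T_1$ are supported in $[\alpha,\beta]$ and are not both zero. From \eqref{eq.rec},
\begin{equation}\label{eq.der}
\lim_{\tau\to0}\omega_{\ell_\tau}/\tau=\langle\Delta^2\chi,\eta hy\rangle=-\langle T_1,h\rangle.
\end{equation}

\step{Step 2: $T_1$ does not vanish identically on $I$.} Suppose that it does. In complex notation, the Green function of the clamped disk is given by Boggio's formula \cite[Section 2.6]{GGS}:
$$
16\pi\,G(z,w)=|z-w|^2\log\frac{|z-w|^2}{|1-z\bar w|^2}+(1-|z|^2)(1-|w|^2).
$$
Hence, on the chord $\{y=0\}$, the function $\p_2\chi$ is the sum of $\frac1{4\pi}T_1*\log|\cdot|$ and a real-analytic function. Since $\ph_\ell$ is rigid on $\ell$, $\p_2\chi$ is constant there. So the Cauchy transform of $T_1$ agrees on $I$ with a function that is holomorphic near $[\alpha,\beta]$. By the identity theorem it extends holomorphically across $[\alpha,\beta]$, which forces $T_1=0$.

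Now let $z=x+ic$, $w=t+ic$ and $a(t):=(t-ic)^{-1}-ic$. Differentiating in $\operatorname{Im}z$, we find
$$
16\pi\,\p_2G(z,w)=i(x-t)^2\Big(\frac1{a(t)-x}-\frac1{\overline{a(t)}-x}\Big)-2c(1-|w|^2).
$$
Define $F(x):=\langle T_0,(x-t)^2/(a(t)-x)\rangle$, which is holomorphic off the arc $a([\alpha,\beta])$. Then $F(x)-\overline{F(\bar x)}$ is constant on $(\alpha,\beta)$. Since $\operatorname{Im}a(t)=c(|w|^{-2}-1)\ne0$, the arc and its conjugate lie in opposite open half planes. It follows that $F$ extends holomorphically across the arc.

Let $\phi$ be holomorphic near the arc. Integrating $F\phi$ around the arc gives
$$
\langle T_0,(a(t)-t)^2\phi(a(t))\rangle=0.
$$
The map $a$ is a M\"obius transformation and $a(t)-t=1/\bar w-w\ne0$ on $[\alpha,\beta]$. So $T_0$ annihilates all polynomials, and $T_0=0$. This is a contradiction.

\step{Step 3: Conclusion.} By \eqref{eq.der} and Step 2, we can choose $h$ and a small $\tau_0>0$ with $\omega_{\ell_{-\tau_0}}<0<\omega_{\ell_{\tau_0}}$. The map $E\mapsto\omega_E$ is Hausdorff continuous on connected obstacles \cite[Theorem 3.1]{FGW}. The signs therefore persist for $\Psi_{\pm\tau_0}(K)$, where $K\supset\ell$ is a thin enough filled ellipse with foci at the ends of $\ell$. By continuity again, $\Psi_\tau(K)$ has zero angular velocity for some $|\tau|<\tau_0$. All these sets lie in $D'$ and contain $[\alpha,\alpha+l]\times\{c\}$.
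\end{proof}

\subsection{Non-existence in three dimensions}

\begin{theorem}\label{thm.3d}
Let $N=3$ and $\psi=(2x_1,-x_2,-x_3)$. There are an open set $D'\subset\subset D$ and $m\in(0,|D'|)$ such that $|\Omega_E|+|b_E|$ has no minimum on $\mathcal E_m$.
\end{theorem}

\begin{proof}
{\bf Step 1: Two balls.} Let $K$ be the union of two closed balls of the same radius, less than $1/8$, centered at $\pm e_1/2$. By symmetry, $r_K=0$. Let $U_1$ be the Stokes flow in $D\setminus K$ equal to $0$ on $K$ and to $e_1$ on $\Gamma$. Let $x_0:=e_1/4$.

As the radius tends to $0$, we have $u_K\to\psi$ and $U_1\to e_1$ in $H^1$; this follows from minimality, on cutting off vector potentials of $\psi$ and $e_1$ near the centers. By interior regularity the convergence also holds at $x_0$. Both fields are parallel to $e_1$ there, by symmetry. We can thus fix the radius, and a multiple $U=\lambda U_1$, such that
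$$
U(x_0)=u_K(x_0)\neq0.
$$

\step{Step 2: The design region.} Let $\delta>0$ be small. In the plane $\Pi:=\{x_3=0\}$, take pairwise disjoint graphs $\Lambda_j$, $j\in\mathbb N\cup\{\infty\}$, of small continuous functions of $x_1\in[-1/2,1/2]$. We require that their ends lie in $K$ and that $\Lambda_j\to\Lambda_\infty$ uniformly. We also require that each $\Lambda_j$ be polygonal except for a subarc $C_j\subset B(x_0,\delta)$ of Hausdorff dimension larger than $1$, and that $\operatorname{diam}C_j\to0$ as $j\to\infty$ in $\mathbb N$. To achieve this, fix $\Lambda_\infty$, draw polygonal graphs in disjoint thin bands above it, and insert a tiny rough piece in each. In $\R^3$, the arcs $C_j$ have positive capacity while segments have zero capacity \cite[Section 4.7.2]{EG}.

Let $\Lambda:=\bigcup_j\Lambda_j$ and $m:=|K|$. Let $D'$ be the union of the interior of $K$ and of a sequence of open balls of volume less than $m$. We choose these balls with closures disjoint from each other and from $K\cup\Lambda$, and accumulating exactly on $\overline{\Lambda\setminus K}$.

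Then $\mathcal E_m$ consists of the connected compact sets $E$ with $K\subset E\subset K\cup\Lambda$. Some component of $E\cap\{|x_1|\le3/8\}$ meets both faces of that slab, and it lies in a single graph. So \emph{every $E\in\mathcal E_m$ contains some $C_j$}.

\step{Step 3: The space $V_E$.} Let $\mathcal B:=\mathcal B_O$ be given by (B) for $O:=D\setminus(K\cup\{x\in\Pi:|x|\le3/4\})$. For $\ph\in H^1_0(D\setminus K;\R^3)$, the field $\mathcal P\ph:=\ph-\mathcal B\dive\ph$ belongs to $V$ and equals $\ph$ q.e.\ on $K\cup\Lambda$.

We claim that if $E\in\mathcal E_m$ and $\ph\in V$ vanishes q.e.\ on $E$, then $\ph\in V_E^0$. Indeed, $\ph$ is a limit of fields $\ph_i\in C_c^\infty(D\setminus E;\R^3)$ by \cite[Theorem 9.1.3]{AH}, and $\mathcal P\ph_i\to\ph$. Moreover $\mathcal P\ph_i\in H^1_0(D\setminus(K\cup S_i);\R^3)$, where $S_i\subset\Pi$ is a smooth compact planar neighborhood of $E\cap\Pi$. Since (B) applies to that domain, $\mathcal P\ph_i\in V_E^0$.

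\step{Step 4: The infimum is $0$.} Let $E_j:=K\cup\Lambda_j$ for $j\in\mathbb N$. Choose cut-offs $\eta_j$, equal to $1$ near $C_j$ and supported near $x_0$, that tend to $0$ in $H^1$. By Step 3, $u_K-\mathcal P(\eta_ju_K)$ belongs to $\psi_0+V_{E_j}$. Since $V_{E_j}\subset V_K$, the flow $u_{E_j}$ is the orthogonal projection of $u_K$ onto that affine space. Hence $u_{E_j}\to u_K$ and $r_{E_j}\to0$.

\step{Step 5: It is not attained.} Suppose that $r_E=0$ for some $E\in\mathcal E_m$, and let $v:=u_K-u_E$. This field is orthogonal to $V_E$. It belongs to $V_K^0$, so it is also orthogonal to $U$. Further, $v=u_K$ q.e.\ on $E$. Since $E$ contains some $C_j$, and $u_K$ does not vanish near $x_0$, we have $v\ne0$.

Near $x_0$, write $U-u_K=Mu_K$ with $M:=(U-u_K)\otimes u_K/|u_K|^2$. This matrix field is smooth and $M(x_0)=0$. Let $\eta$ be a cut-off equal to $1$ on $B(x_0,\delta)$, supported in $B(x_0,2\delta)$, with $|\nabla\eta|\le C/\delta$. Put $\tilde v:=\mathcal P(\eta Mv)$. The H\"older and Sobolev inequalities give
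$$
\|\nabla\tilde v\|_2\le C\delta\|\nabla v\|_2,
$$
where $C$ is independent of $\delta$, $\Lambda$ and $E$.

The field $U-v-\tilde v$ vanishes q.e.\ on $K$ and on $E\cap B(x_0,\delta)$. The rest of $E$ lies in countably many segments, so this field vanishes q.e.\ on $E$. By Step 3, $U-\lambda e_1-v-\tilde v\in V_E$. Taking its scalar product with $v$, we obtain
$$
\|\nabla v\|_2^2=-\int_D\nabla v\cdot\nabla\tilde v\,dx\le C\delta\|\nabla v\|_2^2.
$$
This is impossible if $\delta$ was chosen with $C\delta<1$.
\end{proof}

\end{document}
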